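\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Exact controllability of a linear KdV equation]{Exact controllability of a linear Korteweg-de Vries equation by flatness and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin, Rivas, Rosier and Rouchon showed that a Dirichlet control at the left end of an interval can drive a linear Korteweg-de Vries equation from any square integrable state to any compatible state that is holomorphic in a large enough disk. We give a short proof, based on two contour integrals and one explicit solution of an ordinary differential equation. It applies to every radius larger than the length of the interval, and it also shows that the free evolution is analytic in time.
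\end{abstract}

\maketitle

\section{Introduction}
The Korteweg-de Vries (KdV) equation describes long waves of small amplitude in shallow water. On a bounded interval, its control properties depend on the end at which the control acts (see the survey \cite{cerpa}). This paper deals with the linear equation controlled from the left:
\begin{align}
\partial_t y+\partial_x^3y+a\partial_xy&=0, && x\in(-1,0),\ t\in(0,T), \label{A1}\\
y(0,t)=\partial_xy(0,t)&=0, && t\in(0,T), \label{A2}\\
y(-1,t)&=u(t), && t\in(0,T), \label{A3}\\
y(x,0)&=y_0(x), && x\in(-1,0). \label{A4}
\end{align}
The constant $a\in\R$ is fixed throughout, and we put
\[
p(\mu):=\mu^3+a\mu,\qquad P:=p(\partial_x)=\partial_x^3+a\partial_x .
\]

Rosier \cite{R2004} and Glass and Guerrero \cite{GG} obtained the null controllability of this system from Carleman estimates. For $a\ge0$, Martin, Rivas, Rosier and Rouchon \cite{MRRR} then used the flatness approach to construct null controls of Gevrey regularity and to reach analytic final states. Our purpose is to prove their two theorems more simply.

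Let $I$ be a compact interval. We write $z\in G^s(I)$, respectively $y\in G^{\sigma,s}([-1,0]\times I)$, if the function is smooth and, for some $C>0$, satisfies everywhere
\[
|z^{(m)}|\le C^{m+1}m!^s,\qquad\text{respectively}\qquad |\partial_x^k\partial_t^my|\le C^{k+m+1}k!^\sigma m!^s\qquad \forall k,m\in\N .
\]
The first result is \cite[Theorem 1.1]{MRRR}, with the range $s\in[\frac32,3)$ enlarged to $(1,3)$.

\begin{thm}\label{thm1}
For every $T>0$, $s\in(1,3)$ and $y_0\in L^2(-1,0)$, some control $u\in G^s([0,T])$ drives the solution of \eqref{A1}-\eqref{A4} to $y(\cdot,T)=0$, with
\[
y\in C([0,T],L^2(-1,0))\cap G^{\frac s3,s}([-1,0]\times[\varepsilon,T])\qquad\forall\varepsilon\in(0,T).
\]
\end{thm}

We turn to the final states. Those considered in \cite{MRRR} satisfy the compatibility conditions
\begin{equation}\label{comp}
(P^ny_1)(0)=(\partial_xP^ny_1)(0)=0\qquad\forall n\in\N
\end{equation}
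and extend holomorphically to a disk $\{|x|<R\}$. They form a space $\mathcal R_R$, which is reachable according to \cite[Theorem 1.2]{MRRR} when $R>R_0:=e^{1/(3e)}(1+a)^{1/3}$. Laurent, Rivas and Rosier \cite{LRR} later treated a large class of nonlinear equations, KdV included, with a larger radius.

Let $H\subset\C$ be the closed regular hexagon whose vertices are the sixth roots of unity. Let $\mathcal R$ be the space of the functions $y_1$ on $[-1,0]$ that satisfy \eqref{comp} and extend holomorphically to a neighborhood of $H$. Since $H$ lies in the closed unit disk, $\mathcal R_R\subset\mathcal R$ for every $R>1$. The second result therefore contains \cite[Theorem 1.2]{MRRR}.

\begin{thm}\label{thm2}
For every $T>0$ and $y_1\in\mathcal R$, some control $u\in G^3([0,T])$ drives the solution of \eqref{A1}-\eqref{A4} from $y_0=0$ to $y(\cdot,T)=y_1$, with $y\in G^{1,3}([-1,0]\times[0,T])$.
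\end{thm}

Adding the two controls gives the exact controllability.

\begin{cor}
For every $T>0$, $y_0\in L^2(-1,0)$ and $y_1\in\mathcal R$, some control $u\in G^3([0,T])$ drives the solution of \eqref{A1}-\eqref{A4} to $y(\cdot,T)=y_1$.
\end{cor}

Three ideas are kept from \cite{MRRR} and its predecessors \cite{MRRheat,MRRreach}: a trajectory is a series in the derivatives of the flat output $\partial_x^2y(0,\cdot)$, this output can be cut off in time, and the final state is identified by its Taylor series at $0$. We replace the two hard steps, which are the study of the trajectory leaving $y_0$ and the construction of a trajectory arriving at $y_1$. In \cite{MRRR}, the first relies on Kato smoothing, interpolation of Sobolev spaces, an iteration with a quantitative equivalence of norms, and Holmgren's theorem. The second relies on a Borel theorem with an explicit loss, on the convergence of the series in the limit case $s=3$, and on a product estimate that preserves the Gevrey radius.

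None of these tools is used here. Each of the two trajectories is an integral of separated solutions $e^{\lambda t}g(x,\lambda)$, and all the bounds on $g$ are read off its expression as a sum of three exponentials. Both flat outputs are analytic in the open interval $(0,T)$, so no Gevrey constant has to be tracked when they are cut off.

\begin{rem}
\begin{enumerate}
\item Integral formulas for the linear KdV equation on an interval are well known \cite{BSZ,FP}. Resolvent estimates were used to study its smoothing effect in \cite{CCST}, which gives every Gevrey order $s>\frac32$ in time, and in \cite{Liu}. Proposition \ref{prop2} below gives the regularity $G^{\frac13,1}$ conjectured in \cite{MRRR}.
\item Dard\'e and Ervedoza \cite{DE} used Cauchy's formula, together with a Carleman estimate, to find reachable states of the heat equation. Their square is the analogue of $H$. The expansion in exponentials of a function holomorphic in a convex polygon, which underlies Lemma \ref{lem3}, is classical (see e.g. \cite{FK,Leontev}).
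\item There is a further reason to avoid the Borel theorem of \cite{MRRreach}. As quoted in \cite{MRRR}, it loses a factor $e^{1/(3e)}\approx1.13$ in the radius. However, by a theorem of Mitjagin proved in detail by Davron and Lissy \cite{DL}, the best factor for the order $3$ is $1/\cos\frac\pi6\approx1.15$. A related conflict for the order $2$ is pointed out in \cite{DL}. Our proof depends on none of these results, and it confirms the theorems of \cite{MRRR} as stated.
\end{enumerate}
\end{rem}

Section \ref{section2} contains the flatness property, the smoothing effect and the proof of Theorem \ref{thm1}. In Section \ref{section3} we solve the equation backward from $y_1$ and deduce Theorem \ref{thm2}.

\section{Null controllability}\label{section2}
Functions are complex-valued; for real data, it suffices to take the real parts of $y$ and $u$. The letter $C$ denotes positive constants that may change from line to line. We use two standard facts.

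First, the operator $A=-P$ with domain
\[
D(A)=\{f\in H^3(-1,0);\ f(-1)=f(0)=f'(0)=0\}
\]
generates a contraction semigroup on $L^2(-1,0)$, because $A$ and $A^*$ are dissipative (see \cite[Proposition 3.1]{R1997}; the value of $a$ plays no role). Our trajectories will be equal to $e^{tA}y_0$ near $t=0$ and smooth for $t>0$, so the notion of solution raises no difficulty.

Second, for $s\ge1$ the spaces $G^s(I)$ are algebras that increase with $s$, and for $s>1$ there is a function $\phi_s\in G^s([0,T])$ equal to $1$ on $[0,T/3]$ and to $0$ on $[2T/3,T]$ (see \cite[Chapter 1]{Rodino}).

\subsection{Flatness property}
For $\lambda\in\C$, let $g(\cdot,\lambda)$ be the solution of
\begin{equation}\label{ode}
\lambda g+Pg=0,\qquad g(0,\lambda)=\partial_xg(0,\lambda)=0,\qquad\partial_x^2g(0,\lambda)=1 .
\end{equation}
The function $g$ is entire on $\C^2$, and $e^{\lambda t}g(x,\lambda)$ solves \eqref{A1}-\eqref{A2}. Put $j:=e^{2\pi i/3}$.

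\begin{lem}\label{lem1}
For all $\mu,\lambda,x\in\C$ with $|x|\le2$,
\begin{align}
|g(x,-p(\mu))|&\le C\max_{l\in\{-1,0,1\}}|e^{\mu j^lx}|, \label{g1}\\
|g(x,\lambda)|&\le Ce^{2|\lambda|^{1/3}}. \label{g2}
\end{align}
Moreover, $|g(-1,\lambda)|\to\infty$ as $|\lambda|\to\infty$ in the sector $|\arg\lambda|\le3\pi/4$.
\end{lem}

\begin{proof}
For large $|\mu|$, the equation $p(\nu)=p(\mu)$ has the three distinct roots
\[
\nu_0=\mu,\qquad \nu_{\pm1}=\mu\Big(-\frac12\pm\frac{i\sqrt3}2\sqrt{1+\frac{4a}{3\mu^2}}\Big)=j^{\pm1}\mu+O(|\mu|^{-1}).
\]
The sum $\sum_l\nu_l^k/p'(\nu_l)$ equals $0,0,1$ for $k=0,1,2$. Hence, as $|\mu|\to\infty$ and uniformly for $|x|\le2$,
\begin{equation}\label{asym}
g(x,-p(\mu))=\sum_{l=-1}^1\frac{e^{\nu_lx}}{p'(\nu_l)}=\frac1{3\mu^2}\sum_{l=-1}^1\big(j^l+o(1)\big)e^{\mu j^lx}.
\end{equation}
This gives \eqref{g1}, the case of bounded $\mu$ being clear by continuity. The roots of $p(\mu)=-\lambda$ have product $-\lambda$, so one of them satisfies $|\mu|\le|\lambda|^{1/3}$, and \eqref{g2} follows.

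Finally, let $\lambda=-p(\mu)$ tend to infinity in the sector. For $x=-1$, the exponents in \eqref{asym} are the cube roots of $-\mu^3=\lambda(1+o(1))$. One of them has $|\arg|\le\pi/4+o(1)$, so its real part is eventually at least $2|\mu|/3$. The other two have $|\arg|\ge5\pi/12-o(1)$, so their real parts are eventually at most $|\mu|/3$. One term thus dominates in \eqref{asym}, and it tends to infinity.
\end{proof}

Write $g(x,\lambda)=\sum_{n\ge0}g_n(x)\lambda^n$. By \eqref{ode},
\begin{equation}\label{rec}
Pg_0=0,\qquad Pg_{n+1}=-g_n,\qquad g_n(0)=g_n'(0)=0\qquad\forall n\in\N .
\end{equation}
(The $g_n$ are the generating functions of \cite{MRRR}.) By \eqref{g2} and Cauchy's inequality on the circle $|\lambda|=n^3$,
\begin{equation}\label{gn}
|g_n(x)|\le Ce^{2n}/n!^3\qquad\text{for }|x|\le2,\ n\in\N .
\end{equation}
With a flat output $z=z(t)$ we associate the function
\[
(\Phi z)(x,t):=\sum_{n\ge0}g_n(x)z^{(n)}(t).
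\]
Note that $\Phi$ is local in time.

\begin{prop}\label{prop1}
If $1\le s<3$ and $z\in G^s(I)$, then $y=\Phi z$ belongs to $G^{\frac s3,s}([-1,0]\times I)$ and satisfies \eqref{A1}-\eqref{A2} for $t\in I$.
\end{prop}

\begin{proof}
From \eqref{gn}, the inequality $(n+m)!\le2^{n+m}n!\,m!$ and $s<3$, we get
\[
\sum_{n\ge0}\ \sup_{|x|\le2,\ t\in I}|g_n(x)z^{(n+m)}(t)|\le C^{m+1}m!^s\sum_{n\ge0}\frac{C^n}{n!^{3-s}}<\infty .
\]
By Cauchy's inequalities in $x$, the series can be differentiated termwise any number of times on $[-1,0]\times I$, and \eqref{rec} gives \eqref{A1}-\eqref{A2}. The same inequalities prove, for $k\le2$, the bound
\[
|\partial_x^k\partial_t^my|\le(1+|a|)^kM_{m+\lfloor k/3\rfloor}\qquad\forall m\in\N,
\]
where $M_m:=C_1^{m+1}m!^s$ and $C_1\ge1$ is a constant. This bound extends to all $k$ by induction, since $\partial_x^3y=-\partial_ty-a\partial_xy$ and $M_m$ is nondecreasing. To conclude, observe that $q=\lfloor k/3\rfloor$ satisfies $(m+q)!\le2^{m+q}m!\,q!$ and $q!\le k!^{1/3}$.
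\end{proof}

The operator $\Phi$ maps $e^{\lambda t}$ to $e^{\lambda t}g(x,\lambda)$. We shall apply it twice to integrals of exponentials.

\begin{lem}\label{lem2}
Let $h=h(\rho)$ and $\lambda=\lambda(\rho)$ be continuous functions on $(0,\infty)$ such that, for some $\eta>0$,
\[
M:=\sup_{t\in I}\int_0^\infty|he^{\lambda t}|\,e^{\eta|\lambda|}\,d\rho<\infty .
\]
Then $z(t):=\int_0^\infty he^{\lambda t}d\rho$ belongs to $G^1(I)$, and $(\Phi z)(x,t)=\int_0^\infty he^{\lambda t}g(x,\lambda)\,d\rho$ on $[-1,0]\times I$.
\end{lem}

\begin{proof}
The integral defining $z$ is dominated on the complex disk of radius $\eta$ around each $t\in I$, so it can be differentiated under the integral sign. Moreover, $\int_0^\infty|h\lambda^ne^{\lambda t}|\,d\rho\le Mn!/\eta^n$. This proves the first assertion and, with \eqref{gn}, allows us to exchange the sum and the integral in $\Phi z$.
\end{proof}

\subsection{Smoothing effect}
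The free evolution has an analytic flat output.

\begin{prop}\label{prop2}
For every $y_0\in L^2(-1,0)$ there is a function $z_0$, which belongs to $G^1(I)$ for every compact interval $I\subset(0,\infty)$, such that
\[
e^{tA}y_0=(\Phi z_0)(\cdot,t)\quad\text{and}\quad(\Phi z_0)(-1,t)=0\qquad\forall t>0 .
\]
In particular, the free evolution belongs to $G^{\frac13,1}([-1,0]\times I)$ for every such $I$.
\end{prop}

\begin{proof}
For $\gamma>0$, the closed sector $\Sigma:=\{\gamma+\rho e^{i\theta};\ \rho\ge0,\ |\theta|\le3\pi/4\}$ is contained in $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge\gamma/\sqrt2\}$. By Lemma \ref{lem1}, we can fix $\gamma$ so that $|g(-1,\lambda)|\ge1$ on $\Sigma$. Set
\[
w(x,\lambda):=\int_0^xg(x-\xi,\lambda)y_0(\xi)\,d\xi,\qquad b(\lambda):=-\frac{w(-1,\lambda)}{g(-1,\lambda)},\qquad v:=w+bg .
\]
In the variable $\lambda$, the function $w$ is entire, while $b$ and $v$ are holomorphic near $\Sigma$. By \eqref{g2}, they are $O(e^{4|\lambda|^{1/3}})$ uniformly in $x\in[-1,0]$, on $\C$ for $w$ and on $\Sigma$ for $b$ and $v$.

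It follows from \eqref{ode} that $v(\cdot,\lambda)\in D(A)$ and $(\lambda-A)v=y_0$. On the line $\re\lambda=\gamma$, the function $v$ is therefore the Laplace transform of $e^{tA}y_0$, and $\|v\|_{L^2}\le\|y_0\|_{L^2}/\gamma$. For $t>0$, Laplace inversion gives
\begin{equation}\label{inv}
\int_0^t(t-\tau)e^{\tau A}y_0\,d\tau=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}e^{\lambda t}v(\cdot,\lambda)\frac{d\lambda}{\lambda^2},
\end{equation}
with absolute convergence in $L^2(-1,0)$. Let $\Gamma$ be the boundary of $\Sigma$, oriented upward. We have
\begin{equation}\label{decay}
|e^{\lambda t}|=e^{\gamma t-t|\lambda-\gamma|/\sqrt2}\qquad\text{on }\Gamma .
\end{equation}
The line in \eqref{inv} can be replaced by $\Gamma$. To see this, insert the factor $e^{-\epsilon\sqrt\lambda}$, with $\epsilon>0$ and the principal square root. Between the two contours, $|e^{\lambda t}|\le e^{\gamma t}$ and $\re\sqrt\lambda\ge\cos(3\pi/8)|\lambda|^{1/2}$. The new factor thus outweighs the growth of $v$, and the two integrals agree by Cauchy's theorem. We then let $\epsilon\to0$, by dominated convergence on each contour.

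Differentiating twice in $t$, as \eqref{decay} permits, we obtain
\[
e^{tA}y_0=\frac1{2\pi i}\int_\Gamma e^{\lambda t}v(\cdot,\lambda)\,d\lambda .
\]
This integral converges uniformly in $x$, and it vanishes at $x=-1$ because $v$ does. The entire function $w$ contributes nothing to it: close $\Gamma$ by a segment of the line $\re\lambda=-N$, on which the integral of $e^{\lambda t}w$ is $O(Ne^{-Nt+CN^{1/3}})$, and let $N\to\infty$. Only the term $bg$ remains. By \eqref{decay}, Lemma \ref{lem2} applies on both rays of $\Gamma$, and gives the result with
\[
z_0(t):=\frac1{2\pi i}\int_\Gamma e^{\lambda t}b(\lambda)\,d\lambda .
\]
The last assertion follows from Proposition \ref{prop1} with $s=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Put $y:=\Phi(\phi_sz_0)$ and $u:=y(-1,\cdot)$ on $(0,T]$. For each $\varepsilon\in(0,T)$ we have $\phi_sz_0\in G^s([\varepsilon,T])$. By Proposition \ref{prop1}, $y$ belongs to $G^{\frac s3,s}([-1,0]\times[\varepsilon,T])$ and satisfies \eqref{A1}-\eqref{A3}. For $0<t\le T/3$, Proposition \ref{prop2} gives $y(\cdot,t)=e^{tA}y_0$ and $u(t)=0$. Hence $y$ extends to a function in $C([0,T],L^2(-1,0))$ satisfying \eqref{A4}, and $u\in G^s([0,T])$. Finally, $y(\cdot,t)=0$ for $t\ge2T/3$. \qed

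\section{Reachable states}\label{section3}
Let $y_1\in\mathcal R$. Choose $1<r'<r<2$ such that $y_1$ is holomorphic near $rH$, and let $\Omega$ be the interior of $r'H$. Then $\Omega$ is a neighborhood of $[-1,0]$ contained in $\{|x|\le2\}$, and $j\Omega=\Omega$.

\subsection{A trajectory ending at the target}
We first expand $y_1$ in exponentials $e^{\mu x}$ whose backward evolutions $e^{\mu x+(T-t)p(\mu)}$ are damped for large $|\mu|$.

\begin{lem}\label{lem3}
There exist a union $L$ of six open rays issuing from $0$, a continuous function $F$ on $L$, and $\delta>0$ such that, for all $x\in\Omega$ and $\mu\in L$,
\begin{gather}
y_1(x)=\int_LF(\nu)e^{\nu x}\,d\nu, \label{rep}\\
|F(\mu)e^{\mu x}|\le Ce^{-\delta|\mu|},\qquad \re p(\mu)\le C-\tfrac\delta2|p(\mu)| . \label{bounds}
\end{gather}
\end{lem}

\begin{proof}
The hexagon $H$ is defined by the six inequalities $\re(\omega x)\le\sqrt3/2$, where $\omega^6=-1$. Let $S_1,\dots,S_6$ be the sides of $rH$, oriented counterclockwise. Each $S_k$ corresponds to one of these numbers $\omega$, for which
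\[
\re\big(\omega(\zeta-x)\big)\ge(r-r')\sqrt3/2\qquad\forall\zeta\in S_k,\ \forall x\in\Omega .
\]
Since $\omega^3=\pm i$, a small rotation of $\omega$ in the appropriate direction makes $\re\omega^3$ negative. In this way we obtain six distinct numbers $\omega_k$ of modulus one and some $\delta>0$ such that
\begin{equation}\label{omega}
\re\omega_k^3\le-\delta,\qquad\re\big(\omega_k(\zeta-x)\big)\ge\delta\qquad\forall\zeta\in S_k,\ \forall x\in\Omega .
\end{equation}
Let $L$ be the union of the rays $L_k:=\{\rho\omega_k;\ \rho>0\}$, oriented outward, and set
\[
F(\mu):=\frac1{2\pi i}\int_{S_k}e^{-\mu\zeta}y_1(\zeta)\,d\zeta\qquad\text{for }\mu\in L_k .
\]
Both bounds in \eqref{bounds} follow from \eqref{omega}; for the second, use $\re p(\mu)\le-\delta|\mu|^3+|a\mu|$. To get \eqref{rep}, write Cauchy's formula on the boundary of $rH$, substitute
\[
\frac1{\zeta-x}=\int_{L_k}e^{-\nu(\zeta-x)}\,d\nu\qquad\text{for }\zeta\in S_k,
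\]
and apply Fubini's theorem.
\end{proof}

To enforce the boundary conditions, we now replace $e^{\mu x}$ by $\mu^2g(x,-p(\mu))$, which solves the same differential equation and has the same second derivative at $0$. Accordingly, we define
\begin{align*}
\tilde y(x,t)&:=\int_L\mu^2F(\mu)e^{(T-t)p(\mu)}g(x,-p(\mu))\,d\mu,\\
z_1(t)&:=\int_L\mu^2F(\mu)e^{(T-t)p(\mu)}\,d\mu .
\end{align*}

\begin{prop}\label{prop3}
The function $\tilde y$ belongs to $G^{1,3}([-1,0]\times[0,T])$, solves \eqref{A1}-\eqref{A2}, and satisfies $\tilde y(\cdot,T)=y_1$. For every $T'\in(0,T)$, we have $z_1\in G^1([0,T'])$ and $\tilde y=\Phi z_1$ on $[-1,0]\times[0,T']$.
\end{prop}

\begin{proof}
Since $j\Omega=\Omega$, it follows from \eqref{g1} and \eqref{bounds} that
\[
|F(\mu)g(x,-p(\mu))|\le C\max_l|F(\mu)e^{\mu j^lx}|\le Ce^{-\delta|\mu|}\qquad\forall x\in\Omega,\ \forall\mu\in L .
\]
Also, $e^{(T-t)p(\mu)}$ is bounded for $t\in[0,T]$ and $\mu\in L$. So $\tilde y$ is smooth on $\Omega\times[0,T]$ and holomorphic in $x$, it can be differentiated under the integral sign, and
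\[
|\partial_t^m\tilde y(x,t)|\le C^{m+1}\int_0^\infty(1+\rho)^{3m+2}e^{-\delta\rho}\,d\rho\le C^{m+1}e^\delta\,\frac{(3m+2)!}{\delta^{3m+3}} .
\]
As $(3m)!\le27^mm!^3$, Cauchy's inequalities in $x$ give $\tilde y\in G^{1,3}([-1,0]\times[0,T])$. The integrand solves \eqref{A1}-\eqref{A2}, and hence so does $\tilde y$.

Next, $P$ acts on $g(\cdot,-p(\mu))$ as the multiplication by $p(\mu)$. By \eqref{ode} and \eqref{rep}, for all $n\in\N$,
\begin{gather*}
P^n\tilde y(0,T)=\partial_xP^n\tilde y(0,T)=0,\\
\partial_x^2P^n\tilde y(0,T)=\int_L\mu^2p(\mu)^nF(\mu)\,d\mu=\partial_x^2P^ny_1(0).
\end{gather*}
In view of \eqref{comp}, the function $f:=\tilde y(\cdot,T)-y_1$ thus satisfies $\partial_x^kP^nf(0)=0$ for $0\le k\le2$ and $n\in\N$. The corresponding polynomials $\mu^kp(\mu)^n$ have degrees $3n+k$, so they span $\C[\mu]$. All the derivatives of $f$ therefore vanish at $0$, and $f=0$ in $\Omega$.

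The last assertion is Lemma \ref{lem2}, applied on each ray $\mu=\rho\omega_k$ with $\lambda=-p(\mu)$ and $h=\omega_k\mu^2F(\mu)e^{Tp(\mu)}$. Indeed, for $\eta=\delta(T-T')/2$ and $t\in[0,T']$, the bounds \eqref{bounds} with $x=0$ give $|he^{\lambda t}|e^{\eta|\lambda|}\le C\rho^2e^{-\delta\rho}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Put $y:=\Phi\big((1-\phi_2)z_1\big)$ for $t\in[0,3T/4]$. On this interval $(1-\phi_2)z_1$ is of class $G^2$. By Proposition \ref{prop1}, $y$ solves \eqref{A1}-\eqref{A2} there and is of class $G^{\frac23,2}$, hence of class $G^{1,3}$. It vanishes for $t\le T/3$. By Proposition \ref{prop3}, it coincides with $\tilde y$ for $2T/3\le t\le3T/4$, and we extend it by $\tilde y$ up to $t=T$. We obtain a solution $y\in G^{1,3}([-1,0]\times[0,T])$ of \eqref{A1}-\eqref{A2} with $y(\cdot,0)=0$ and $y(\cdot,T)=y_1$. The required control is its trace $u:=y(-1,\cdot)\in G^3([0,T])$. \qed

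\end{document}
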